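\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}

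\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\begin{document}

\title{The optimal factor for integral Fourier transforms on hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of a hyperelliptic curve of genus $g$ with a rational Weierstrass point. We prove that the integral Fourier transform of Moonen and Polishchuk has the usual properties up to the factor $2^{1+\lfloor\log_2 g\rfloor}$. For every $g$ this is best possible: for an explicit curve over $\Q(t)$, no lift of the Fourier transform does better. In particular, no factor independent of $g$ suffices. We also show that on the Jacobian of a very general complex curve of genus at least $3$, the Fourier transform does not preserve integral cycles modulo torsion.
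\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $X$ be a principally polarized abelian variety of dimension $g$ over a field $k$. The Fourier transform on $\CH(X)_\Q$ satisfies an inversion formula and turns the Pontryagin product into the intersection product \cite{Beauv}. A lift of it to an integral correspondence, for which these two identities hold after multiplication by $d$, is called a motivic integral Fourier transform up to factor $d$; see Definition~\ref{def}. Moonen and Polishchuk \cite{MP} constructed such a transform for the Jacobian of a hyperelliptic curve, with $d=2^{1+\lfloor\log_2(3g)\rfloor}$. Their proof uses $g$ rational Weierstrass points. For elliptic curves over an algebraically closed field they showed that $d=2$ suffices and that in general $d=1$ does not.

Later work has gone in other directions. Beckmann and de Gaay Fortman \cite{BdGF} related the existence of a lift to the integral Hodge conjecture for $1$-cycles. Hasan et al.\ \cite{Hasan} obtained Fourier duality for abelian varieties, under mild hypotheses, after inverting $(2g+1)!$. Kahn \cite{Kahn} proved that over a separably closed field the factor $2$ suffices for all abelian varieties, if one works with \'etale Chow groups and inverts the exponential characteristic. This suggests that a factor independent of $g$ might also suffice in the theorem of Moonen and Polishchuk.

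Our main result determines the optimal factor, which turns out to be unbounded. Put
$$
d_g:=2^{1+\lfloor\log_2 g\rfloor}.
$$
In Theorem~\ref{upper} we prove that the transform of \cite{MP} works up to factor $d_g$, over any field and with only one rational Weierstrass point. The number $d_g$ is a half or a quarter of the earlier factor. In Theorem~\ref{lower} we give, for every $g$, a hyperelliptic curve over $\Q(t)$ for which \emph{every} motivic integral Fourier transform has a factor divisible by $d_g$. Even for curves with $g$ rational Weierstrass points the factor $d_g/2$ can be necessary; see Remark~\ref{many}.

The idea of the proof is as follows. As in \cite{MP}, the error in the product formula is the Pontryagin exponential of the modified diagonal cycle of Gross and Schoen \cite{GS}, a $2$-torsion class on $J^3$. We show in Section~\ref{sec1} that its $n$th divided power vanishes for $n>g$. In Section~\ref{sec2} we derive the inversion formula formally from the product formula, which removes the need for further Weierstrass points. For the lower bound, in Section~\ref{sec3}, we let $J$ degenerate to a non-split torus. On a suitable subtorus the degree of a $0$-cycle is well defined modulo $d_g$. A fixed point argument over $\R$ shows that any lift of the Fourier transform produces a $0$-cycle of odd degree there, and the product formula forces $d$ to kill the exterior square of this cycle.

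Our final result concerns the hypothesis that the curve be hyperelliptic. It is asked in \cite[3.2]{MP} whether, over an algebraically closed field, the Fourier transform of a Jacobian preserves $\CH(J)/\text{torsion}$. For very general principally polarized abelian varieties of dimension at least $4$, Engel, de Gaay Fortman and Schreieder \cite{EGFS} found an obstruction in cohomology. For Jacobians there is no such obstruction \cite{BdGF}. Nevertheless, we show in Corollary~\ref{generalcor} that the answer is negative for a very general complex curve of any genus $g\ge3$.

The examples of Section~\ref{sec3} depend on the Galois action on the Weierstrass points. We do not know whether the factor $2$ suffices for hyperelliptic curves of genus $g\geq2$ over an algebraically closed field.

\section{Divided powers of the modified diagonal}\label{sec1}

\subsection{}\label{setup}
Let $C$ be a hyperelliptic curve of genus $g\ge1$ over a field $k$, with a Weierstrass point $p_0\in C(k)$. Let $\iota\colon C\to J$ be the embedding in the Jacobian with $\iota(p_0)=0$, and put $c=\iota_*[C]$. Note that $[-1]_*c=c$. For $\emptyset\ne I\subset\{1,2,3\}$, let $c_I$ be the image of $c$ under the homomorphism $J\to J^3$ whose $i$th component is the identity for $i\in I$ and zero otherwise. The cycle
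$$
a:=c_{123}-c_{12}-c_{13}-c_{23}+c_1+c_2+c_3
$$
is the image of the modified diagonal $\Delta_e$ on $C^3$. We use two results of Moonen and Polishchuk.

\begin{itemize}
\item[(a)] Let $M$ be a commutative, possibly graded, quasi-projective monoid scheme with proper multiplication maps. The ideal $\CH_{>0}(M)$ has a PD-structure $x\mapsto x^{[n]}$ for the Pontryagin product $*$, compatible with push-forward along proper homomorphisms \cite[Thm.~1.6]{MP}. By its construction, if $x$ is a cycle of positive dimension then $x^{*n}/n!$ is a cycle with integer coefficients that represents $x^{[n]}$.
\item[(b)] We have $2\Delta_e=0$ in $\CH_1(C^3)$, hence $2a=0$ in $\CH_1(J^3)$ \cite[Prop.~2.5]{MP}.
\end{itemize}
On an abelian variety we write $\Exp(x)=\sum_{n\ge0}x^{[n]}$, so that $\Exp(x+y)=\Exp(x)*\Exp(y)$.

\subsection{}
For $\bn=(n_1,n_2,n_3)$ let $M_\bn=C^{[n_1]}\times C^{[n_2]}\times C^{[n_3]}$, where $C^{[n]}$ is the $n$th symmetric power. Addition of divisors makes $M=\coprod M_\bn$ a monoid, and $D\mapsto \OO_C(D-\deg(D)p_0)$ defines a homomorphism $\sigma\colon M\to J^3$. Let $\ZZ$ be the ring of cycles on $M$ under the Pontryagin product. It is torsion-free and graded by the multidegree $\bn$. The operators $h_i$ and $\partial$ used below are modelled on the description of the Chow homology of $\coprod C^{[n]}$ in \cite{MP2}.

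Let $t_i\in\ZZ$ be the point $p_0$ in the $i$th factor, and let $P_i$ be the line $|2p_0|\subset C^{[2]}$ in the $i$th factor. For $\emptyset\neq I\subset\{1,2,3\}$ let $\Delta_I$ be the diagonal curve in $C^I\subset M$, and put $t_I=\prod_{i\in I}t_i$, with $t_\emptyset=1$. Define $1$-cycles
$$
\Gamma_{\{i\}}=t_i*\Delta_{\{i\}}-P_i,\qquad
\Gamma_I=\sum_{\emptyset\ne I'\subset I}(-1)^{|I\setminus I'|}\,t_{I\setminus I'}*\Delta_{I'}\quad(|I|\ge2).
$$
As $\sigma$ contracts $P_i$, we have $\sigma_*\Gamma_{\{1,2,3\}}=a$ and $\sum_I\sigma_*\Gamma_I=c_{123}$. Let $\tau_I$ be the monomial in $t_1,t_2,t_3$ for which $\tau_I*\Gamma_I$ has multidegree $(2,2,2)$. It has degree $4$ if $|I|\le2$ and degree $3$ if $|I|=3$. Put
$$
z=\sum_I\tau_I*\Gamma_I .
$$

\begin{lem}\label{zvanish}
For $n>g$ the cycle $z^{[n]}=z^{*n}/n!$ is rationally equivalent to zero.
\end{lem}

\begin{proof}
A divisor $A$ on $C$ defines, by taking the norm from the universal divisor, a Cartier divisor on each $C^{[m]}$, whose pull-back to $C^m$ is $\sum_j\pr_j^*A$. This construction respects linear equivalence. Choose $A\sim p_0$ with $p_0$ not in its support. Let $H_i$ be the resulting divisor on $M$ that comes from the $i$th factor, and let $h_i$ be the operator $c_1(\OO(H_i))\cap-$.

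The pull-back of $H_i$ under addition is $\pr_1^*H_i+\pr_2^*H_i$, so $h_i$ is a derivation of $\CH_*(M)$. We have $h_it_j=0$ and $h_iP_j=\delta_{ij}t_i^2$. Further, $h_i\Delta_I$ equals $t_I$ if $i\in I$ and is zero otherwise. Hence $h_i\Gamma_I=0$ for all $I$, and $h_iz=0$.

By the choice of $A$, the divisor $H_i$ meets the components of all Pontryagin powers of $z$ properly. The projection formula therefore gives an equality of cycles $H_i\cdot z^{*n}=n\,(H_i\cdot z)*z^{*(n-1)}$. Dividing by $n!$ in $\ZZ$, we get $H_i\cdot z^{[n]}=(H_i\cdot z)*z^{[n-1]}$. Thus $h_iz^{[n]}=0$ in $\CH_*(M)$ for $i=1,2,3$.

Moreover $\sigma_*z^{[n]}=c_{123}^{[n]}=0$, since this class is a push-forward of $c^{[n]}\in\CH_n(J)=0$. As $2n\ge2g-1$, the map $M_{(2n,2n,2n)}\to J^3$ is a fibre product of three projective bundles, with relative hyperplane classes $H_1,H_2,H_3$. By the projective bundle theorem, a class that is killed by $\sigma_*$ and by all $h_i$ is zero.
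\end{proof}

\subsection{}
For $\bm\le\bn$ the addition map $\alpha_\bm\colon M_\bm\times M_{\bn-\bm}\to M_\bn$ is finite and flat. Define $\partial\colon\ZZ\to\ZZ[\lambda]$ on cycles $x$ of multidegree $\bn$ by
$$
\partial x=\sum_{\bm\le\bn}\lambda^{|\bn|-|\bm|}\,\pr_{1,*}\alpha_\bm^*(x),\qquad\text{where } |\bn|=n_1+n_2+n_3 .
$$
This map preserves rational equivalence.

\begin{lem}\label{partial}
The map $\partial$ is a ring homomorphism, with $\partial t_i=t_i+\lambda$ and $\partial\Gamma_I=\Gamma_I$.
\end{lem}

\begin{proof}
Since $\ZZ$ is torsion-free, we may use rational coefficients. Every cycle on $M_\bn$ is then of the form $\varpi_*y$, where $\varpi\colon C^{|\bn|}\to M_\bn$ is the quotient by $G=S_{n_1}\times S_{n_2}\times S_{n_3}$. For a subset $S$ of the coordinates, let $\varpi_S\colon C^{|\bn|}\to M$ be the map that adds up the coordinates in $S$. Then $\alpha_\bm^*\varpi_*y=\sum_S(\varpi_S,\varpi_{S^c})_*y$, where $S$ runs over the subsets of multidegree $\bm$. Indeed, both sides have flat pull-back $\sum_{s\in G}s_*y$ to $C^{|\bn|}$, and this pull-back is injective on cycles. Hence
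$$
\partial(\varpi_*y)=\sum_S\lambda^{|S^c|}\,\varpi_{S,*}y .
$$
The right-hand side is multiplicative with respect to exterior products of cycles $y$, which proves the first assertion. The same formula gives
$$
\partial t_i=t_i+\lambda,\qquad \partial P_i=P_i+\lambda\Delta_{\{i\}},\qquad \partial\Delta_I=\sum_{\emptyset\ne I'\subset I}\lambda^{|I\setminus I'|}\Delta_{I'} .
$$
So $\partial\Gamma_{\{i\}}=\Gamma_{\{i\}}$. For $|I|\ge2$ the coefficient of $\Delta_{I'}$ in $\partial\Gamma_I$ is $\prod_{j\in I\setminus I'}\bigl(\lambda-(t_j+\lambda)\bigr)$, which is its coefficient in $\Gamma_I$.
\end{proof}

\begin{thm}\label{vanishing}
In $\CH_*(J^3)$ we have $a^{[n]}=0$ for $n>g$, and $d_g\cdot\Exp(a)=d_g\cdot[0]$.
\end{thm}

\begin{proof}
Put $\mu=1+\lambda$ and $b=c_{123}-a$. By Lemma~\ref{partial}, the map $\sigma_*\partial$ is a homomorphism of rings of cycles that sends $t_i$ to $\mu$ and $z$ to $\mu^4b+\mu^3a$. For $n>g$, Lemma~\ref{zvanish} gives
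$$
0=\sigma_*\partial\bigl(z^{[n]}\bigr)=\sum_{j=0}^n\mu^{3n+j}\,b^{[j]}*a^{[n-j]}
$$
in the polynomial ring $\CH_*(J^3)[\mu]$. The coefficient of $\mu^{3n}$ is $a^{[n]}$, so this class vanishes.

For $1\le n\le g$ we have $2n\,a^{[n]}=2a*a^{[n-1]}=0$ and $2^na^{[n]}=(2a)^{[n]}=0$. So $a^{[n]}$ is killed by the largest power of $2$ dividing $2n$, and this power divides $d_g$.
\end{proof}

\section{Fourier duality on hyperelliptic Jacobians}\label{sec2}

We identify a principally polarized abelian variety $X$ with its dual, and denote the addition by $m$. The class of the Poincar\'e bundle is then $\ell=m^*\theta-\pr_1^*\theta-\pr_2^*\theta$, where $\theta$ is any theta divisor. Morphisms $h(X)\to h(Y)$ of motives are arbitrary classes in $\CH(X\times Y)$.

\begin{defi}[{\cite[Def.~3.4]{MP}}]\label{def}
A morphism $\FF\colon h(X)\to h(X)$, given by a class $K\in\CH(X\times X)$, is a \emph{motivic integral Fourier transform up to factor $d$} if
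\begin{itemize}
\item[(i)] the image of $K$ in $\CH(X\times X)_\Q$ is $e^\ell$;
\item[(ii)] $d\cdot\FF\circ\FF=d\cdot(-1)^g[-1]_*$;
\item[(iii)] $d\cdot\FF\circ m_*=d\cdot\Delta^*\circ(\FF\otimes\FF)$.
\end{itemize}
\end{defi}

In terms of $K$, condition (iii) reads
\begin{equation}\label{iii}
d\cdot(m\times\id)^*K=d\cdot\pr_{13}^*K\cdot\pr_{23}^*K\qquad\text{in }\CH(X^3).
\end{equation}

\subsection{}
In the situation of \ref{setup}, let $j_1,j_2\colon J\to J^2$ be the two axes, and put
$$
\gamma=\Delta_*c-j_{1,*}c-j_{2,*}c,\qquad \epsilon=\Exp(\gamma).
$$
Let $\Phi\colon h(J)\to h(J)$ be the correspondence $\epsilon$, and let $\FF=(-1)^g\Phi$. This is the transform of \cite[Thm.~3.9]{MP}. Indeed, by the proof of \cite[Lemma~3.6]{MP} that transform is the class $(-1)^g([-1]\times\id)_*\Exp(-\gamma)$. On $C^2$ the sum of the diagonal and the graph of the hyperelliptic involution is linearly equivalent to $2(p_0\times C)+2(C\times p_0)$, so $([-1]\times\id)_*\gamma=-\gamma$.

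That $\FF$ satisfies (i) is shown in the first paragraph of the proof of \cite[Thm.~3.9]{MP}, which uses no Weierstrass point other than $p_0$.

\begin{thm}\label{upper}
Let $C$ be a hyperelliptic curve of genus $g\geq1$ over a field $k$, with a $k$-rational Weierstrass point. Then $\FF$ is a motivic integral Fourier transform of its Jacobian up to factor $d_g=2^{1+\lfloor\log_2g\rfloor}$.
\end{thm}

\begin{proof}
Write $\equiv$ for equality after multiplication by $d_g$. This relation is preserved by pull-backs, compositions and tensor products. Let $j_{13},j_{23}\colon J^2\to J^3$ be the inclusions of the indicated factors. Expanding the definitions gives $j_{13,*}\gamma+j_{23,*}\gamma=(\Delta\times\id)_*\gamma-a$. Since $-a=a$, Theorem~\ref{vanishing} yields
\begin{equation}\label{cubic}
j_{13,*}\epsilon*j_{23,*}\epsilon\equiv(\Delta\times\id)_*\epsilon .
\end{equation}
The left-hand side is the push-forward of $\epsilon\times\epsilon$ under $(x_1,y_1,x_2,y_2)\mapsto(x_1,x_2,y_1+y_2)$. Read as an identity of correspondences from $J^2$ to $J$, relation \eqref{cubic} says that
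\begin{equation}\label{prod}
m_*\circ(\Phi\otimes\Phi)\equiv\Phi\circ\Delta^* .
\end{equation}

The class $\epsilon$ is invariant under $[-1]$ and under the exchange of the two factors. Let $e=j_1^*\epsilon=j_2^*\epsilon\in\CH(J)$. Pulling back \eqref{cubic} under $(x,y)\mapsto(x,-y,0)$ gives
\begin{equation}\label{square}
\Phi\circ\Phi\equiv(e\cdot-)\circ[-1]_* .
\end{equation}
By (i), the component of $e$ in codimension $0$ is $(-1)^g[J]$. So $e$ is a unit for the intersection product, and there is a morphism $\Psi$ with $\Phi\circ\Psi\equiv\id$.

Next we show that $e\equiv(-1)^g[J]$. Let $o\colon\Spec(k)\to J$ be the origin and $\pi\colon J\to\Spec(k)$ the structure map. As $\pr_{1,*}\gamma=0$, we have $\pr_{1,*}\epsilon=[0]$, that is, $\pi_*\circ\Phi=o^*$. Compose \eqref{prod} with $\id\otimes o_*$, and use that $\Phi\circ o_*$ is the class $e$ and that $\Delta^*\circ(\id\otimes o_*)=o_*\circ o^*$. This gives
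$$
(e*-)\circ\Phi\equiv\Phi\circ o_*\circ o^*=\Phi\circ o_*\circ\pi_*\circ\Phi .
$$
Composing with $\Psi$ we obtain $(e*-)\equiv\Phi\circ o_*\circ\pi_*$. As classes on $J\times J$, this means $(\pr_2-\pr_1)^*e\equiv\pr_2^*e$. Restriction to $J\times0$ gives $[-1]^*e\equiv(-1)^g[J]$, as claimed. Now (ii) follows from \eqref{square}.

Finally, compose \eqref{prod} with $\Phi\otimes\Phi$ on the right and with $\Phi$ on the left. By (ii), and because $[-1]_*$ commutes with $\Phi$, the result is
$$
[-1]_*\circ\Phi\circ m_*\equiv(-1)^g\,[-1]_*\circ\Delta^*\circ(\Phi\otimes\Phi).
$$
This is (iii).
\end{proof}

\section{Optimality of the factor}\label{sec3}

\subsection{}\label{curve}
Fix $g\ge1$ and a power of two $n$ with $1\le n\le g$. Choose an imaginary cyclic extension $L'\subset\C$ of $\Q$ of degree $2n$, for instance inside $\Q(\zeta_p)$ for a prime $p\equiv2n+1 \pmod{4n}$. Let $L=L'\cap\R$. Every nontrivial subgroup of $\Gal(L'/\Q)$ contains complex conjugation. So a purely imaginary $\beta\ne0$ in $L'$ generates $L'$, and $\beta^2$ generates $L$. The conjugates $\alpha_1,\dots,\alpha_n$ of $\beta^2$ are negative real numbers. Choose negative rational numbers $\alpha_{n+1},\dots,\alpha_g$ such that all $\alpha_i$ are distinct, and put $q(x)=\prod_{i=1}^g(x-\alpha_i)\in\Q[x]$. Let $C$ be the curve of genus $g$ over $k=\Q(t)$ given by
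$$
y^2=x\,q(x)\,q(x+t),
$$
with $p_0$ the Weierstrass point at infinity.

The same equation defines a family of integral curves over a neighbourhood of $t=0$ in $\mathbb{A}^1_\Q$. Its relative $\Pic^0$ is a smooth separated group scheme $\JJ$ with generic fibre $J$. The fibre at $t=0$ is a rational curve with nodes at $x=\alpha_i$, the two branches being $y/q(x)=\pm\sqrt{\alpha_i}$. Hence $\JJ_0$ is a torus \cite[\S9.2]{BLR}. The first $n$ nodes contribute the $n$-dimensional direct factor
$$
T=\Res_{L/\Q}(T_0),\qquad T_0=\Res_{L'/L}(\Gm)/\Gm\cong\PP^1_L\setminus\{\pm\beta\}.
$$

\begin{lem}\label{degree}
The degree of $0$-cycles induces homomorphisms
$$
\CH_0(T)\to\Z/2n,\qquad\CH_0(T\times T)\to\Z/2n,\qquad\CH_0(T_L)\to\Z/2 .
$$
\end{lem}

\begin{proof}
Compactify $T$ by $\bar T=\Res_{L/\Q}\PP^1$. A geometric point of $\bar T$ is a tuple $(z_1,\dots,z_n)$ of points of $\PP^1$. To it we attach, Galois-equivariantly, the set $\Sigma=\{z_i\mid z_i^2=\alpha_i\}$ of conjugates of $\beta$. The point lies outside $T$ if and only if $\Sigma\ne\emptyset$. In that case $\Sigma$ is not stable under complex conjugation, because it contains no two opposite elements. So its stabilizer in $\Gal(L'/\Q)$ is trivial. Therefore the residue field of every closed point of $\bar T\setminus T$ contains $L'$. The same then holds for the boundary of $T\times T$ in $\bar T\times\bar T$, and for that of $T_L$ in $\bar T_L$. The localization sequence gives the result.
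\end{proof}

\subsection{}
For $\phi\in\CH(J)$, extend $\phi$ to $\JJ$ and restrict it to $T\subset\JJ_0$. The result $\spc(\phi)\in\CH(T)$ does not depend on the extension, since classes supported on closed fibres restrict to zero on $\JJ_0$; see \cite[\S20.3]{Fulton}. In the same way we get $\spc\colon\CH(J\times J)\to\CH(T\times T)$. These maps are ring homomorphisms, compatible with pull-back under $m$ and under the projections. Let $\deg_T(\phi)\in\Z/2n$ be the degree of the $0$-dimensional component of $\spc(\phi)$. For a class $\phi$ defined over $L(t)$ we similarly obtain $\deg_T(\phi)\in\Z/2$.

Let $w_i=(\alpha_i,0)\in C(L(t))$. For $S\subset\{1,\dots,n\}$ put $x_S=\sum_{i\in S}\iota(w_i)\in J(L(t))$.

\begin{prop}\label{parity}
Let $K\in\CH(J\times J)$ be any lift of $e^\ell$, and let $\phi_S$ be its restriction to $J\times\{x_S\}$. Then $\sum_S\deg_T(\phi_S)=1$ in $\Z/2$.
\end{prop}

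\begin{proof}
We use Borel cohomology $H^*_{\mathrm{eq}}$ for $\Gal(\C/\R)$ with coefficients in $\mathbb{F}_2$, and write $H^*_{\mathrm{eq}}(\mathrm{pt})=\mathbb{F}_2[\omega]$. For a smooth real variety $Y$ there is a cycle class map $\cl\colon\CH^n(Y)\to H^{2n}_{\mathrm{eq}}(Y(\C))$, which commutes with pull-backs and refines the usual cycle class modulo $2$; see \cite[\S1.6]{BW}. If $N$ is a closed manifold with an involution and $f\colon N\to Y(\C)$ is equivariant, then pull-back and integration over $N$ give a map $\int_f\colon H^*_{\mathrm{eq}}(Y(\C))\to\mathbb{F}_2[\omega]$ of degree $-\dim N$. It depends only on the equivariant homotopy class of $f$. Write $K_n$ and $\phi_{S,n}$ for the components in codimension $n$.

We first express $\deg_T(\phi_S)$ as such an integral. For small real $t>0$ the curve $C_t$ has a real oval $A_i$ over the interval $[\alpha_i-t,\alpha_i]$, which shrinks to the $i$th node as $t\to0$. Integrating sections of the dualizing sheaf over $A_i$ gives a real vector $v_i(t)$ in the kernel of $\exp\colon\mathrm{Lie}(\JJ_t)\to\JJ_t(\C)$. It extends continuously to $t=0$, where it is $2\pi\sqrt{-1}$ times the residue on a branch of the node. So the maps
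$$
\rho_t\colon(\R/\Z)^n\to\JJ_t(\R),\qquad s\mapsto\exp\Bigl(\sum_{i=1}^ns_iv_i(t)\Bigr),
$$
form a homotopy in $\JJ(\R)$. As $T_\R$ is a product of $n$ anisotropic tori of rank one, $\rho_0$ is an isomorphism onto $T(\R)$.

For a real point $x$ of $T_\R$ we have $\int_{\rho_0}\cl(x)=\omega^n$, because the normal bundle of $T(\R)$ in $T(\C)$ has rank $n$ and conjugation acts on it by $-1$. A non-real closed point does not meet $T(\R)$ and contributes $0$. Now fix a small transcendental $t>0$, which gives an embedding $L(t)\subset\R$. Applying homotopy invariance to an extension of $\phi_{S,n}$ to $\JJ_L$, we get
\begin{equation}\label{realdeg}
\int_{\rho_t}\cl(\phi_{S,n})=\deg_T(\phi_S)\cdot\omega^n .
\end{equation}

For $i\le n$ choose a path $\delta_i$ in $C_t(\C)$ from $p_0$ to $w_i$, whose interior lies over the upper half of the $x$-plane. The $1$-cycle $B_i=\delta_i-\bar\delta_i$ is anti-invariant under conjugation. It crosses $A_i$ once and does not meet the other ovals $A_j$. Its period vector $v_i'\in\mathrm{Lie}(\JJ_t)$ is purely imaginary, and $\int_{\delta_i}-\frac12v_i'$ is a real vector. Hence $x_S$ lies in the same connected component of $\JJ_t(\R)$ as $\exp\bigl(\frac12\sum_{i\in S}v_i'\bigr)$.

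Let $N=(\R/\Z)^n\times(\R/\Z)^n$ with the involution $(s,s')\mapsto(s,-s')$, and consider the equivariant map
$$
f\colon N\to(\JJ_t\times\JJ_t)(\C),\qquad f(s,s')=\Bigl(\rho_t(s),\ \exp\bigl(\textstyle\sum_is_i'v_i'\bigr)\Bigr).
$$
The intersection numbers of the $A_j$ and $B_i$ show that $f^*\ell=\sum_i\pm\, ds_i\wedge ds_i'$. The cohomology of $(\JJ_t\times\JJ_t)(\C)$ is torsion-free, so $K_n$ has cohomology class $\ell^n/n!$. It follows that $\int_f\cl(K_n)=1$.

The fixed locus of $N$ is the union of the tori $(\R/\Z)^n\times\{s'\}$ with $s'\in\{0,\frac12\}^n$. It is the transversal zero locus of $(\sin2\pi s_i')_i$, a section of $n$ copies of the sign representation, so its class is $\omega^n$. On the torus that corresponds to $S$, the map $f$ is homotopic to $(\rho_t,x_S)$ through maps into the real locus. Therefore
$$
\omega^n=\int_f\omega^n\cdot\cl(K_n)=\sum_S\int_{\rho_t}\cl(\phi_{S,n}),
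$$
and we conclude by \eqref{realdeg}.
\end{proof}

\begin{thm}\label{lower}
Let $J$ be the Jacobian of the curve of \textup{\ref{curve}}. If a correspondence on $J$ satisfies conditions \textup{(i)} and \textup{(iii)} of Definition~\textup{\ref{def}}, then $2n$ divides $d$. In particular, for $n=2^{\lfloor\log_2g\rfloor}$, a motivic integral Fourier transform of $J$ up to factor $d$ exists if and only if $d_g$ divides $d$.
\end{thm}

\begin{proof}
The $2$-group $\Gal(L/\Q)$ permutes $w_1,\dots,w_n$ transitively, and $\deg_T(\phi_S)\in\Z/2$ is constant on the orbits of its action on the subsets $S$. All orbits have even length, except those of $S=\emptyset$ and $S=\{1,\dots,n\}$. By Proposition~\ref{parity}, for one of these two subsets the class $\phi=\phi_S$ has odd $\deg_T(\phi)$. For both of them $x_S$ is a $k$-rational point, so $\phi\in\CH(J)$.

Restricting \eqref{iii} to $J\times J\times\{x_S\}$ and specializing, we get
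$$
d\cdot m^*\spc(\phi)=d\cdot\spc(\phi)\times\spc(\phi)\qquad\text{in }\CH(T\times T).
$$
Take the components in codimension $2n$. On the left we get zero, since $\dim T=n$. On the right we get $d$ times the exterior square of the $0$-dimensional component of $\spc(\phi)$. Lemma~\ref{degree} now gives $d\cdot\deg_T(\phi)^2=0$ in $\Z/2n$, so $2n$ divides $d$. The last assertion follows from this and Theorem~\ref{upper}.
\end{proof}

\begin{rem}\label{many}
The curve of \ref{curve} has at least $2(g-n)+2$ rational Weierstrass points. For $g\ge2$ and $n=d_g/4$ this number exceeds $g$, and the factor must be divisible by $d_g/2>g/2$. So the factor has to grow linearly with $g$ even under the hypothesis used in \cite{MP}.
\end{rem}

\section{Jacobians of very general curves}\label{sec4}

In this section $k=\C$. As in the work of Bloch and Esnault \cite{BE} and of Totaro \cite{Totaro}, we use that the Abel--Jacobi invariant of a torsion cycle of codimension $2$ is supported on a divisor. To exploit this we degenerate to a torus, an idea that goes back to Gabber \cite{Gabber}.

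\subsection{}\label{UB}
Let $X$ be a principally polarized abelian variety, and let $H=H_1(X,\Z)$ with its symplectic form. Suppose that $K\in\CH^2(X\times X)$ is a lift of $\ell^2/2$. Then
$$
a_K=(m\times\id)^*K-\pr_{13}^*K-\pr_{23}^*K-\pr_{13}^*\ell\cdot\pr_{23}^*\ell\in\CH^2(X^3)
$$
is a torsion class, and hence homologically trivial. Its Abel--Jacobi invariant is a torsion point of the intermediate Jacobian, that is, a homomorphism $\AJ(a_K)\colon H_3(X^3,\Z)\to\Q/\Z$. For $x,y,z\in H$ put
$$
U(x,y,z)=\AJ(a_K)(x\times y\times z),\qquad B(x,z)=U(x,x,z).
$$
The exchange of the first two factors fixes $a_K$, so $U(x,y,z)=-U(y,x,z)$. Hence $B$ is additive in both variables. Adding a torsion class $\kappa$ to $K$ adds $\AJ(\kappa)\bigl((x\wedge y)\times z\bigr)$ to $U(x,y,z)$. Thus $B$ does not depend on the choice of $K$.

\begin{lem}\label{elliptic}
In the situation of \textup{\ref{UB}}, suppose that $X$ is a product of principally polarized abelian varieties, one of which is the elliptic curve $E\colon y^2=x^3-x$. Then $B\ne0$.
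\end{lem}

\begin{proof}
By restriction we may assume $X=E$. As $\ell^2=-2[(0,0)]$, we may take $K=-[(0,0)]$. Expanding the definition, with $\ell=[E\times0]+[0\times E]-[\Delta]$, gives $a_K=-\Delta_e$.

Let $\alpha$ be an automorphism of $E$ of order $4$, and define $f\colon E^2\to E^3$ by $f(u,v)=(u,\alpha u,v)$. By \cite[Rem.~2.6]{MP}, the class $\pr_{2,*}f^*\Delta_e$ is the difference of the two fixed points of $\alpha$, which is nonzero in $\Pic^0(E)$. By functoriality of the Abel--Jacobi map, there is a $z\in H$ with $\AJ(\Delta_e)([\Gamma_\alpha]\times z)\ne0$, where $\Gamma_\alpha$ is the graph of $\alpha$. If $x$ and $y=\alpha x$ form a basis of $H$, then
$$
[\Gamma_\alpha]=[E\times0]+[0\times E]\pm(x\times x+y\times y).
$$
The first two terms contribute nothing, because $a_K$ restricts to zero on $E\times0\times E$ and on $0\times E\times E$. Hence $B(x,z)+B(y,z)\ne0$.
\end{proof}

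\begin{lem}\label{linalg}
In the situation of \textup{\ref{UB}}, suppose that $\dim X\ge3$ and that $U$ vanishes on all triples of pairwise orthogonal vectors. Then $B=0$.
\end{lem}

\begin{proof}
Let $(e_i,f_i)$ be a symplectic basis, and let $x,z\in\Z e_1+\Z f_1$ satisfy $\langle x,z\rangle=1$. Each of the triples
$$
(x+e_2,\ x+e_3,\ z-f_2-f_3),\qquad(x+e_2,\ e_3,\ z-f_2),\qquad(e_2,\ x+e_3,\ z-f_3)
$$
is pairwise orthogonal. Expand the value of $U$ on the first and subtract its values on the other two. After dropping the terms that vanish by hypothesis, we find
$$
B(x,z)=U(x,e_3,f_3)+U(e_2,x,f_2)=:\nu(x),
$$
and $\nu$ is additive. Since $B(f_1,f_1)=0$, we get $\nu(e_1+f_1)=B(e_1+f_1,f_1)=B(e_1,f_1)=\nu(e_1)$. Hence $B(f_1,-e_1)=\nu(f_1)=0$. The symplectic basis was arbitrary, so $B(f_i,e_i)=B(e_i,f_i)=0$ for all $i$. All other pairs of basis vectors are orthogonal.
\end{proof}

\begin{thm}\label{general}
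Let $J$ be the Jacobian of a very general complex curve of genus $g\ge3$. Then $\ell^2/2$ is not in the image of $\CH^2(J\times J)\to\CH^2(J\times J)_\Q$.
\end{thm}

\begin{proof}
Suppose that it is. By the usual spreading out, there are a dense open subset $V\subset\mathcal{M}_g$ of curves without automorphisms, a connected finite \'etale cover $V'\to V$, and a class $K$ on the square of the Jacobian over $V'$ that lifts $\ell^2/2$ on every fibre. After shrinking $V$, there are also an integer $N>0$ and a divisor $D$ in the cube of the Jacobian, containing no fibre, with the following property. On every fibre, $a_K$ is represented by a cycle on $D$ such that $Na_K$ is rationally equivalent to zero on $D$. The invariant $\AJ(a_K)$ is continuous and killed by $N$, so it is locally constant on $V'$.

On each fibre, $\AJ(a_K)$ vanishes on all $3$-cycles that avoid $D$; compare \cite{Bloch}. Indeed, write $a_K$ as the boundary of a chain $\Gamma$. The rational equivalence writes $Na_K$ as the boundary of a chain $\Gamma'$ supported on $D$, and $\AJ(a_K)$ is given by $\frac1N$ times the intersection number with the cycle $N\Gamma-\Gamma'$.

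Fix a point of $V'$ and a primitive Lagrangian sublattice $\Lambda\subset H$. We claim that $U$ vanishes on $\Lambda\times\Lambda\times\Lambda$. Choose a family of stable curves over a smooth pointed curve $(S,s_0)$, whose fibre at $s_0$ is an irreducible curve with $g$ nodes and such that $S\setminus\{s_0\}$ maps to $V$. Its vanishing cycles span a primitive Lagrangian sublattice. The monodromy $\pi_1(V)\to\Sp(H)$ is surjective, and $\Sp(H)$ acts transitively on such sublattices. So there is a path in $V$, ending near $s_0$, that carries $\Lambda$ to the lattice of vanishing cycles. Lift this path to $V'$, and replace $S$ by a finite cover for which $S\setminus\{s_0\}$ maps to $V'$ compatibly with the lift.

The cube of the relative $\Pic^0$ over $S$ is smooth, with special fibre $(\C^*)^{3g}$. The closure of $D$ meets this fibre in a proper algebraic subset, which lies in the zero set of a nonzero Laurent polynomial. Choose radii $r_j$ for which one monomial of this polynomial dominates the sum of the others. Then the compact torus $\{|z_j|=r_j\}$ avoids the closure of $D$. It deforms to a compact torus in the nearby fibres that avoids $D$ and has first homology $\Lambda^3$. This proves the claim.

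Any three pairwise orthogonal vectors lie in some $\Lambda$, so $B=0$ on $V'$ by Lemma~\ref{linalg}. Now choose another family of stable curves over $(S,s_0)$, with $S\setminus\{s_0\}$ mapping to $V'$, whose special fibre is the union of the curve $E$ of Lemma~\ref{elliptic} and a smooth curve of genus $g-1$. The Jacobians form an abelian scheme over $S$. The class $K$ extends to it, and by specialization it lifts $\ell^2/2$ on the special fibre as well. By continuity of $\AJ(a_K)$ we have $B=0$ on the special fibre. This contradicts Lemma~\ref{elliptic}.
\end{proof}

\begin{cor}\label{generalcor}
Let $C$ be a very general complex curve of genus $g\ge3$, embedded in its Jacobian $J$.

\textup{(i)} There is no motivic integral Fourier transform of $J$, up to any factor.

\textup{(ii)} The square of a theta divisor is not divisible by $2$ in $\CH^2(J)/\mathrm{torsion}$. In particular, $\CH^{>0}(J)$ has no PD-structure for the intersection product.

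\textup{(iii)} The Fourier transform of $[C]$ does not lie in $\CH(J)/\mathrm{torsion}\subset\CH(J)_\Q$.
\end{cor}

\begin{proof}
Part (i) is immediate from the theorem. So is (ii), because $\ell^2\equiv m^*\theta^2+\pr_1^*\theta^2+\pr_2^*\theta^2$ modulo $2$. For (iii), let $\kappa$ be a theta characteristic on $C$, and let $\mathcal{E}$ be the Fourier--Mukai transform of $\iota_*\kappa$. By Grothendieck--Riemann--Roch, $\ch(\iota_*\kappa)=[C]$, and $\ch(\mathcal{E})$ is the Fourier transform of $[C]$. The class $-c_1(\mathcal{E})$ is that of a theta divisor, and $c_1(\mathcal{E})^2/2=\ch_2(\mathcal{E})+c_2(\mathcal{E})$. By (ii), the class $\ch_2(\mathcal{E})$ is not integral.
\end{proof}

\end{document}
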